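\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hnil}{\operatorname{Hnil}}
\newcommand{\nilh}{\operatorname{nil}_{h}}
\newcommand{\catz}{\operatorname{cat}_{0}}
\newcommand{\Catz}{\operatorname{Cat}_{0}}
\newcommand{\wt}{\operatorname{wt}}
\numberwithin{equation}{section}

\title[A short proof of unbounded nilpotency gaps]{A Short Proof of Unbounded Nilpotency Gaps\protect\\ on Rationally Elliptic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P62, 55M30, 57R65}
\keywords{Homology nilpotency, Toomer invariant, elliptic Sullivan algebra, acyclic ideal}

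\begin{document}

\begin{abstract}
For each $q\geq5$, Parent has constructed simply connected, rationally
elliptic closed manifolds with
\[
 e_0=\catz=\Catz=\nilh=3q-2,\qquad 4q-6\leq\Hnil\leq4q-4.
\]
His proof depends on an explicit orientation cocycle and on a closed
functional, given by binomial coefficients and verified by beta integrals.
We prove the whole theorem without either of them. Two divisibility
arguments determine the category and the primitives that an acyclic ideal
must contain. An induction on signs then gives the lower bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a simply connected minimal Sullivan algebra over $\Q$, with
augmentation ideal $\m$. Its \emph{homology nilpotency} is
\[
 \Hnil(M)=\min\{n:\ \m^{n+1}\text{ lies in an acyclic differential ideal of }M\}.
\]
Ideals are assumed to be homogeneous for cohomological degree only.
The \emph{homotopical nil-length} $\nilh(M)$ is the least $n$ such that $M$
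is quasi-isomorphic to a connected commutative differential graded algebra
(cdga) $C$ with $(C^+)^{n+1}=0$. The \emph{Toomer invariant} $e_0(M)$ is the
supremum of the $n$ for which $\m^n$ contains a cocycle that is not a
boundary. A space inherits these invariants from its minimal model, and
$\catz$, $\Catz$ denote the normalized category and strong category of its
rationalization. Parent \cite{Parent} proved that $\Hnil-\nilh$ is unbounded
on rationally elliptic closed manifolds. The purpose of this note is to give
a simpler proof of his theorem.

\subsection{The geometric statement}

For $q\geq5$ and positive even integers $p,h$, let
$M=\bigl(\Lambda(x,z,a,b_0,\ldots,b_q),D\bigr)$, where
\begin{equation}\label{eq:model}
 \begin{gathered}
 |x|=p,\qquad |z|=p+h,\qquad |a|=h+1,\qquad |b_i|=qp+ih-1,\\
 Dx=Da=0,\qquad Dz=ax,\qquad Db_i=x^{q-i}z^i+iab_{i-1}\quad(b_{-1}=0).
 \end{gathered}
\end{equation}
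Throughout, we write
\[
 A=q^2+q-2,\qquad B=\tfrac12q(q+1),\qquad N=pA+hB-(q-2),
\]
and we assume that
\begin{equation}\label{eq:degrees}
 h-p>q+2,\qquad p\geq(A+B)(h-p).
\end{equation}

\begin{theorem}\label{thm:main}
The algebra $M$ is the minimal model of an oriented, simply connected,
closed smooth $N$-manifold $V$ whose rational Pontryagin classes vanish.
This manifold is rationally elliptic and rationally $(p-1)$-connected,
$\dim_\Q(\pi_*(V)\otimes\Q)=q+4$, and
\[
 e_0(V)=\catz(V)=\Catz(V)=\nilh(V)=3q-2,\qquad 4q-6\leq\Hnil(V)\leq4q-4.
\]
\end{theorem}

This contains \cite[Theorem~1.1]{Parent}. Indeed, put
$W=3q^2+3q-3=2(A+B)+1$. The model $\widetilde M_{q,K}$ of that theorem is
\eqref{eq:model} with
\[
 p=2+2K\bigl(2W(W+1)+2\bigr),\qquad h=p+2KW,
\]
and the dimension called $D_{q,K}$ there is $N$. For every $K\geq1$ we have
$h-p=2KW>q+2$ and $p>W(h-p)$, so \eqref{eq:degrees} holds. In particular it
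holds in Parent's range $K\geq3W+1$. Finally, $p\to\infty$ as $K\to\infty$.

\subsection{Literature and the position of this proof}

Homology nilpotency is due to Carrasquel-Vera \cite[Definition~20]{CV}, who
used it to bound sectional category. On a simply connected closed manifold
the other four invariants agree, by work of Cornea, F\'elix, Halperin and
Lemaire \cite{Cornea,CFL,FHL}. Under Poincar\'e duality, $e_0$ can be read
from the fundamental class \cite[Lemma~10.1]{FH}. There is a closed formula
for it when the lowest word-length part of the differential is itself
elliptic \cite{LM}; see also \cite{Lupton}. That hypothesis fails for
\eqref{eq:model}.

The only earlier proof of Parent's theorem that we know is his own, and we
keep several of its ingredients. From \cite{Parent} come the models, the
quotient giving the upper bound, the idea of separating weights by degree,
the elements $U,P,T$ of Section~\ref{sec:obstruction}, and the parity
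argument in the middle dimension. Our relation \eqref{eq:step} is his
recurrence (4.4) in other notation. The operator $\theta$ appearing in it is
the usual Wang derivation; compare \cite[Section~2]{Lupton}.

What we replace is the computational core of his argument
\cite[Sections~3.2, 4 and~5]{Parent}. There, an orientation cocycle is
constructed, and a functional on the top degree is defined by a binomial
formula. The functional is shown to be closed, normalized and unique, with
the help of two beta-integral evaluations. It is then used both to compute
$e_0$ and to detect an element of the ideal, after the possible primitives
in two degrees have been enumerated. The obstruction is proved for
weight-homogeneous ideals and afterwards transferred to arbitrary ones.
None of these steps occurs below.

\subsection{The mechanism of the simplification}

In degree $N$ there are \emph{short} monomials, of length $3q-2$, which
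contain $a$, and \emph{long} monomials, of length $4q-4$, which do not.
Three observations do the work.
\begin{enumerate}
\item Long monomials are divisible by $z$. Since $Dz=ax$, the lowest power
of $z$ shows that no nonzero combination of them is closed. This gives
$e_0=3q-2$.
\item Modulo long monomials and boundaries, the short monomials are nonzero
multiples of one another, because the relations linking them have positive
coefficients. Hence an acyclic ideal containing all the long monomials
contains no short one.
\item No nonzero multiple of $b_q$ is closed, because $Db_q$ is not a zero
divisor. This makes Parent's two primitives unique, and they put a short
monomial into any acyclic ideal containing $\m^{4q-6}$. The same lemma
yields the upper bound.
\end{enumerate}

\section{Classical preliminaries}

Besides the standard correspondence between minimal models and simply
connected rational spaces \cite{Sullivan,FHT}, we use three published
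results. All three are also quoted in \cite{Parent}. No statement proved in
\cite{Parent} is assumed.

\begin{theorem}[{Halperin \cite[Theorem~3]{Halperin}}]\label{thm:halperin}
Suppose that a simply connected minimal Sullivan algebra is elliptic, that
is, it has finitely many generators $v$ and finite-dimensional cohomology.
Then its cohomology satisfies Poincar\'e duality in dimension
$\sum_{|v|\text{ odd}}|v|-\sum_{|v|\text{ even}}(|v|-1)$.
\end{theorem}

\begin{theorem}\label{thm:category}
A simply connected closed manifold satisfies $e_0=\catz=\Catz=\nilh$.
\end{theorem}

The three equalities are, in order, \cite[Theorem~3]{FHL},
\cite[Theorem~1.1]{CFL} and \cite[Theorem~1.1 and Corollary~2]{Cornea}.

\begin{theorem}[Barge, Sullivan]\label{thm:surgery}
Suppose that the cohomology $H$ of a simply connected minimal Sullivan
algebra of finite type satisfies Poincar\'e duality in dimension $n\geq5$,
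and that $H^{n/2}=0$ if $4\mid n$. Then the algebra is the minimal model of a
simply connected, closed smooth $n$-manifold with vanishing rational
Pontryagin classes.
\end{theorem}

This is \cite[Th\'eor\`eme~1]{Barge} or \cite[Theorem~13.2]{Sullivan} with
all Pontryagin classes prescribed to be zero; see also
\cite[Theorem~2.1 and Remark~2.2]{Su}. The conditions imposed there when
$4\mid n$ hold because the middle form has rank zero and the Pontryagin
numbers are those of $S^n$.

\part{The elliptic models and their invariants}

\section{The elliptic family and a short quotient}

We have $D^2=0$, since
$D(x^{q-i}z^i)=iax^{q-i+1}z^{i-1}=-D(iab_{i-1})$. In the list
$x,a,z,b_0,\ldots,b_q$, the differential of each generator is a decomposable
expression in the earlier ones. So $M$ is a simply connected minimal
Sullivan algebra.

\begin{lemma}\label{lem:regular}
Let $u$ be an element of odd degree in a cdga $(C,d)$, and suppose that $du$
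is not a zero divisor. Then $uC$ contains no nonzero cocycle, and the ideal
$(u,du)$ is acyclic.
\end{lemma}

\begin{proof}
If $v\in uC$, then $uv=0$, so $(du)v=u\,dv$. Thus $dv=0$ implies $v=0$.
Next, $(du)y=u\,dy+d(uy)$ for all $y\in C$, so each element of $(u,du)$ has
the form $v+dv'$ with $v,v'\in uC$. If it is closed, then $dv=0$. Hence $v=0$
and the element equals $dv'$.
\end{proof}

\begin{proposition}\label{prop:upper}
The algebra $M$ is elliptic, $H(M)$ satisfies Poincar\'e duality in
dimension $N$, and $\Hnil(M)\leq4q-4$.
\end{proposition}

\begin{proof}
The element $Db_0=x^q$ is not a zero divisor in $M$. The element
$Db_q=z^q+qab_{q-1}$ is monic in $z$, so it is not a zero divisor in $M$ or
in $M/(b_0,x^q)$. By two applications of Lemma~\ref{lem:regular}, the
projection
\[
 M\longrightarrow Q=M/(b_0,\ x^q,\ b_q,\ z^q+qab_{q-1})
\]
is a quasi-isomorphism, so its kernel is acyclic.

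In $Q$ we have $az^q=b_{q-1}z^q=z^{2q}=0$. A monomial that survives in $Q$
therefore has at most $2q-1$ factors among $z,a,b_{q-1}$. It also has at most
$q-1$ factors $x$ and at most $q-2$ factors among $b_1,\ldots,b_{q-2}$. Its
length is thus at most $4q-4$. This proves the bound and shows that $Q$ is
finite-dimensional. So $M$ is elliptic, and Theorem~\ref{thm:halperin} gives
duality in dimension
\[
 (h+1)+\bigl((q+1)(qp-1)+hB\bigr)-(p-1)-(p+h-1)=N.\qedhere
\]
\end{proof}

\section{The top degree and the Toomer invariant}

\subsection{Weights}

Monomials will always have coefficient one, with their odd factors in the
order $a,b_0,\ldots,b_q$. Give each monomial a weight $(w,g,k)$, additive
under products, by setting
\[
 \wt(x)=(1,0,0),\quad \wt(z)=(1,1,0),\quad
 \wt(a)=(0,1,-1),\quad \wt(b_i)=(q,i,1).
\]
A monomial of weight $(w,g,k)$ has degree $pw+hg-k$.

\begin{lemma}\label{lem:weights}
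Two monomials of the same degree $\leq N$ have the same weight.
\end{lemma}

\begin{proof}
Each generator, and hence each monomial, has degree at least $hg$. As
$N<h(A+B)$, both monomials satisfy $0\leq g\leq A+B-1$. They also satisfy
$-1\leq k\leq q+1$. Put $t=h-p$ and write the degree as $p(w+g)+(tg-k)$.
By \eqref{eq:degrees}, the two values of $tg-k$ differ by at most
$t(A+B-1)+q+2<p$. So the monomials share both $w+g$ and $tg-k$. The two values
of $k$ differ by at most $q+2<t$, so they share $g$ and $k$ as well.
\end{proof}

The monomial $m_0=az^{2q-2}b_0\cdots b_{q-2}$ has weight $(A,B,q-2)$ and
degree $N$. Hence every monomial of degree $N$ has this weight. The equations
$k=q-2$ and $w=A$ leave two types:
\[
 \begin{array}{lll}
 \text{\emph{short}:}& ax^nz^{2q-2-n}\beta,&
   \beta\text{ a product of $q-1$ of the }b_i;\\[3pt]
 \text{\emph{long}:}& x^nz^{3q-2-n}\beta,&
   \beta\text{ a product of $q-2$ of the }b_i.
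 \end{array}
\]
Their lengths are $3q-2$ and $4q-4$. Let $F=\Lambda(x,z,b_0,\ldots,b_q)$ be
the graded subalgebra of elements not involving $a$. Then $F^N$ is the span
of the long monomials.

\subsection{Long monomials}

\begin{proposition}\label{prop:toomer}
The space $F^N$ contains no nonzero cocycle, and $e_0(M)=3q-2$.
\end{proposition}

\begin{proof}
In a long monomial, $\beta$ omits three of the $b_i$, so
$g(\beta)<0+1+\cdots+q=B$. As $g(x)=0$, the monomial is divisible by $z$.
A nonzero element of $F^N$ can therefore be written $z^jy$, with $j\geq1$ and
$y\in F$ not divisible by $z$. Then $axy$ is not divisible by $z$ either, so
\[
 D(z^jy)=z^{j-1}(j\,axy+z\,Dy)\neq0.
\]

Since $H^N(M)\neq0$ and $M^N\subset\m^{3q-2}$, we have $e_0(M)\geq3q-2$. If a
cocycle in $\m^{3q-1}$ were not a boundary, duality would provide a multiple
of it that is a nonzero cocycle in $\m^{3q-1}\cap M^N=F^N$. We have just seen
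that there is none.
\end{proof}

\subsection{Short monomials}

\begin{proposition}\label{prop:short}
An acyclic differential ideal $J\supset F^N$ contains no short monomial.
\end{proposition}

\begin{proof}
Write $\equiv$ for congruence modulo $F^N+D(M^{N-1})$. We show by induction
on $n$ that every short monomial $m=ax^nz^{2q-2-n}\beta$ satisfies
\begin{equation}\label{eq:sign}
 m\equiv(-1)^nc\,m_0\qquad\text{for some rational }c>0.
\end{equation}
Comparing the weights of $m$ and $m_0$ gives
$g(\beta)=g(b_0\cdots b_{q-2})+n$. Hence $n=0$ exactly when
$\beta=b_0\cdots b_{q-2}$, and then $m=m_0$.

Let $n>0$. Let $\theta$ be the even derivation of $F$ with $\theta x=0$,
$\theta z=x$ and $\theta b_i=ib_{i-1}$. By \eqref{eq:model},
$Dy-a\theta y\in F$ for all $y\in F$. Taking $y=x^{n-1}z^{2q-1-n}\beta$, which
has degree $N-1$, we get $a\theta y\equiv0$. That is,
\begin{equation}\label{eq:step}
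 (2q-1-n)\,m\equiv-ax^{n-1}z^{2q-1-n}\,\theta\beta.
\end{equation}
Now $\theta\beta$ has one term for each $i\geq1$ such that $\beta$ contains
$b_i$ but not $b_{i-1}$. There is such an $i$, because
$\beta\neq b_0\cdots b_{q-2}$. Replacing $b_i$ by $b_{i-1}$ keeps the factors
in order, so that term is $i$ times a monomial. As $2q-1-n>0$, relation
\eqref{eq:step} makes $-m$ congruent to a nonempty positive combination of
short monomials with $x$-exponent $n-1$. This proves \eqref{eq:sign}.

If $J$ contained one short monomial, \eqref{eq:sign} would give
$M^N\subset J+D(M^{N-1})$, and so $H^N(M/J)=0$. But $J$ is acyclic, so
$H^N(M/J)\cong H^N(M)\neq0$.
\end{proof}

\section{The obstruction to shorter quotients}\label{sec:obstruction}

\begin{proposition}\label{prop:lower}
No acyclic differential ideal of $M$ contains $\m^{4q-6}$. Equivalently,
$\Hnil(M)\geq4q-6$.
\end{proposition}

\begin{proof}
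Consider the elements
\[
 U=az^{3q-7}b_q,\qquad P=z^{2q-6}(z^q-qab_{q-1})\,b_q,\qquad
 T=x^4b_0\cdots b_{q-4}.
\]
Using $D(z^q-qab_{q-1})=2q\,axz^{q-1}$ and $(z^q-qab_{q-1})Db_q=z^{2q}$, we
find
\begin{equation}\label{eq:identities}
 \begin{gathered}
 DU=-az^{4q-7},\qquad DP=z^{4q-6}+(4q-6)\,xU,\\
 TP=x^4z^{3q-6}b_0\cdots b_{q-4}b_q+(-1)^qq\,m,
 \end{gathered}
\end{equation}
where $m=ax^4z^{2q-6}b_0\cdots b_{q-4}b_{q-1}b_q$. This monomial has weight
$(A,B,q-2)$. So $TP$ has degree $N$, its first term is long, and $m$ is short.
In particular, $|U|<|P|<N$.

We claim that $D$ is injective in degrees $|U|$ and $|P|$. The function
$w-g-k$ takes the values $1,0,0,q-1-i$ on $x,z,a,b_i$, so $b_q$ is the only
generator on which it is negative. It equals $-1$ on $U$ and on both
monomials of $P$. By Lemma~\ref{lem:weights}, it equals $-1$ on every monomial
in these two degrees. All such monomials therefore lie in $b_qM$. Since
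$Db_q$ is not a zero divisor, the claim follows from Lemma~\ref{lem:regular}.

Suppose that $J\supset\m^{4q-6}$ is an acyclic differential ideal. The cocycle
$DU$ has length $4q-6$, so it lies in $J$ and has a primitive in $J$. By the
claim, that primitive is $U$. Now $DP\in J$ by \eqref{eq:identities}, and the
same reasoning gives $P\in J$. Since $TP\in J$ and
$F^N\subset\m^{4q-4}\subset J$, we obtain $m\in J$. This contradicts
Proposition~\ref{prop:short}.
\end{proof}

\part{Smooth realization}

\section{The middle dimension and the closed manifolds}

\begin{lemma}\label{lem:middle}
If $4\mid N$, then $H^{N/2}(M)=0$.
\end{lemma}

\begin{proof}
Otherwise, by duality, two monomials of degree $N/2$ have a nonzero product.
They have a common weight $(w,g,k)$ by Lemma~\ref{lem:weights}, so $2g=B$ and
$2k=q-2$. Since $N/2=pw+hg-k$ is even, so is $k$. Then $q\equiv2\pmod4$ and
$B=(q/2)(q+1)$ is odd, which is impossible.
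\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:upper} and Lemma~\ref{lem:middle},
Theorem~\ref{thm:surgery} applies to $M$. It gives a simply connected, closed
smooth $N$-manifold $V$ with minimal model $M$ and vanishing rational
Pontryagin classes. Being simply connected, $V$ can be oriented. The algebra
$M$ is elliptic and has $q+4$ generators, all of degree at least $p$. This
gives the assertions on ellipticity, homotopy rank and connectivity.
Proposition~\ref{prop:toomer} and Theorem~\ref{thm:category} give the common
value $3q-2$. Propositions~\ref{prop:upper} and~\ref{prop:lower} give the
bounds on $\Hnil(V)$.
\end{proof}

\section{A consequence and remaining questions}

Condition \eqref{eq:degrees} admits smaller degrees than those chosen in
\cite{Parent}, which were not meant to be optimal. For $q=5$ one may take
$p=344$ and $h=352$. The manifold then has dimension $14\,909$, against
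$345\,738\,951$ for the first manifold of \cite[Theorem~1.1]{Parent}. In
general, dimensions of order $q^5$ suffice in place of $q^8$.

Two of Parent's questions about these models are not settled here. One is the
exact value of $\Hnil(M)$ between $4q-6$ and $4q-4$. The other is whether the
gap stays unbounded for the smallest degrees $p=h=2$, where
Lemma~\ref{lem:weights} fails.

\end{document}
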